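\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[theorem]{Remark}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\gr}{gr}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}^1}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\hh}{{\mathfrak h}}

\title{Embedding Problems for Noncommutative Deformations of Kleinian Singularities}
\author{Claude}
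\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when one noncommutative deformation of a Kleinian singularity embeds in another, possibly of a different type.
In type $D$ we list all embeddings, for all ranks and all parameters, which extends Levy's list of the isomorphisms.
For arbitrary $ADE$ types and generic $\lambda$, we prove that $\OO_\lambda(\Delta)$ embeds in $\OO_\mu(\Delta')$ if and only if $\mu$ is the restriction of $\lambda$ to a parabolic subsystem of type $\Delta'$.
For all parameters, we prove that embeddings into deformations of type $D$ or $E$ preserve degrees, and that a given deformation has only finitely many of them.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a non-trivial finite subgroup of $\SL_2(\C)$, and let $\Delta$ be the root system attached to it by the McKay correspondence.
By a {\it deformation of type $\Delta$} we mean a filtered algebra $A$ with $\gr A=\C[X,Y]^\Gamma$, whose commutator lowers degrees by two and induces the standard Poisson bracket.
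Hodges \cite{hodges} studied these algebras in type $A$.
Crawley-Boevey and Holland \cite{cbh} defined a family $\OO_\lambda(\Delta)$ in every type, indexed by $\lambda\in\hh=\Hom(\Z\Delta,\C)$.
Levy \cite{levy} presented the deformations of type $D_N$ as algebras $D(Q,\gamma)$, where $Q$ is a monic polynomial of degree $N-1$ and $\gamma\in\C$.
That every deformation is some $\OO_\lambda(\Delta)$ was shown by Boddington \cite{bod} in type $D$ and by Losev \cite{losev} in general.

Bavula and Jordan \cite{bj} solved the isomorphism problem in type $A$.
The main theorem of \cite{levy} solves it in type $D$: the isomorphisms are generated by a sign change $D(Q,\gamma)\to D(Q,-\gamma)$ and, for $N=4$, a further map $\Psi$ of order three.
Castellan \cite{cas} has since matched these isomorphisms with their Poisson counterparts, and Tikaradze \cite{tik} has treated Morita equivalence for generic parameters.
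For maps which are not invertible, the closest work is that of Klyuev \cite{kly}, who classified the filtered deformations of the inclusion $\C[X,Y]^\Gamma\subset\C[X,Y]^{\Gamma'}$ for a normal subgroup $\Gamma'$ of $\Gamma$.

Here we consider arbitrary homomorphisms between deformations, with no condition on the groups or the filtrations.
Such a homomorphism either has image $\C$ or is an embedding, and we prove three results about embeddings.

The first holds for all parameters (Thm.~\ref{rigid}).
If a deformation of type $\Delta$ embeds in one of type $\Delta'$, with $\Delta'$ of type $D$ or $E$, then the Dynkin diagram of $\Delta'$ is a subdiagram of that of $\Delta$.
The embedding preserves degrees, and its associated graded map is pull-back along a Belyi map.
Moreover, each deformation has only finitely many such embeddings, even when the target is allowed to vary.

The second solves the embedding problem for every pair of types, including type $A$, when $\lambda$ is generic (Thm.~\ref{generic}).
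Namely, $\OO_\lambda(\Delta)$ embeds in $\OO_\mu(\Delta')$ if and only if $\mu=\lambda\circ\iota$ for an isomorphism $\iota$ of $\Delta'$ onto a parabolic subsystem of $\Delta$.
No assumption is made on $\mu$.

The third is a list of all embeddings $D(Q,\gamma)\to D(Q',\gamma')$, for all ranks and parameters (Thm.~\ref{typeD}).
They are indexed by a positive integer $e$ and a factorization of a polynomial attached to $(Q,\gamma)$, and their existence is a divisibility condition (Cor.~\ref{criterion}).
Levy's theorem is the case of equal ranks, where $e=1$.
We do not obtain an existence criterion for special $\lambda$ when the source has type $E$ or the target has type $A$.

In Sect.~2 we construct deformations as algebras of differential operators on $\PP$ with three singular points.
The construction is a version of Etingof's sheaves of Cherednik algebras \cite{et}; see also \cite{cb,rains} for the underlying link with Fuchsian equations.
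In Sect.~3 we study a generic embedding by moving it to parameters with finite-dimensional modules.
Sect.~4 contains the first two theorems, and uses an argument with leading terms which goes back to Dixmier \cite{dix} and Joseph \cite{jos}.
Sect.~5 treats type $D$ by means of Boddington's difference operators \cite{bod} and residue conditions of the kind introduced in \cite{gkv}.

{\it Notation.}
Homomorphisms are unital and $\C$-linear.
A root subsystem is {\it parabolic} if it is the intersection of $\Delta$ with a subspace.
We call $\lambda\in\hh$ {\it generic} if its values on the simple roots are algebraically independent over $\mathbb Q$.
A {\it very general} point of a variety is one outside a suitable countable union of proper subvarieties.
In types $D$ and $E$ all degrees are even, and we halve them.
Primed symbols refer to the target of a homomorphism.

\section{Differential Operators}

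Extend $\lambda\in\hh$ to the affine root lattice $\Z\Delta\oplus\Z\delta$ by $\lambda(\delta)=1$, and let $\lambda_i$ be its values on the affine simple roots.
The algebra $\Pi^\lambda$ is the path algebra of the doubled extended Dynkin quiver modulo the relation $\sum[a,a^*]=\sum\lambda_ie_i$, and $\OO_\lambda=\OO_\lambda(\Delta)=e_0\Pi^\lambda e_0$.
We use the following facts from \cite{cbh}; the last sentence of (F1) is from \cite[\S3]{losev}.

(F1) $\OO_\lambda$ is a deformation of type $\Delta$, and $\OO_\lambda\cong\OO_{\lambda\circ\sigma}$ as filtered algebras for $\sigma\in\Aut\Delta$.
Every deformation is isomorphic to some $\OO_\lambda$ by a filtered map inducing the identity on $\C[X,Y]^\Gamma$.

(F2) If $\lambda$ and $\hbar=\lambda(\delta)$ are treated as variables, one obtains a graded algebra which is free over $\C[\hh][\hbar]$ and commutative modulo $\hbar$.
Its fibre at the origin is $\C[X,Y]^\Gamma$.

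(F3) Suppose that $\lambda$ vanishes on no root of $\Delta$.
Then $\Pi^\lambda e_0\Pi^\lambda=\Pi^\lambda$, so $\Pi^\lambda$ is Morita equivalent to $\OO_\lambda$.
Let $\Delta_\lambda=\{\alpha\in\Delta:\lambda(\alpha)\in\Z\}$, with positive roots those where $\lambda(\alpha)>0$.
There is exactly one finite-dimensional simple $\Pi^\lambda$-module for each simple root $\alpha$ of $\Delta_\lambda$, and there are no others.
It has dimension vector $\lambda(\alpha)\delta-\alpha$, and the corresponding $\OO_\lambda$-module has dimension $\lambda(\alpha)$.

(F4) In type $A_m$, choose $b_0,\dots,b_m$ with $b_j-b_{j-1}=\lambda(\alpha_j)$ and let $F(h)=\prod(h-b_j)$.
Then $\OO_\lambda$ is the algebra of \cite{hodges}, with generators $h,E_\pm$ and relations
$$[h,E_\pm]=\pm E_\pm,\qquad E_+E_-=F(h),\qquad E_-E_+=F(h+1).$$
For $m=1$ we denote it by $U_c$, where $c=b_1-b_0$.
It is a primitive quotient of $U(\mathfrak{sl}_2)$.

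\medskip
Draw the Dynkin diagram of $\Delta$ with a central node $\alpha_*$ and three arms $\alpha_{x,1},\dots,\alpha_{x,p_x-1}$, numbered outwards and indexed by $x\in\{0,1,\infty\}$.
In type $A$ at least one arm is empty.
Put $\chi=1/p_0+1/p_1+1/p_\infty-1$.
Then $\chi>0$, and $\chi=4/|\Gamma|$ in types $D$ and $E$.

Let $K=\C(t)$ and $\partial=d/dt$.
For $x\in\PP$ let $t_x=t-x$, or $1/t$ if $x=\infty$.
Let $\theta_x=t_x\,d/dt_x$, and let $K_x\subset K$ be the local ring at $x$.
Any $L\in K[\partial]$ has a Laurent expansion $\sum_kt_x^{-k}f_k(\theta_x)$ with polynomials $f_k$.
For a monic non-constant polynomial $P$, let $R_x(P)$ be the set of those $L$ for which
$$P(z)P(z-1)\cdots P(z-k+1)\ \mbox{ divides }\ f_k(z)\qquad\mbox{for all }k>0.$$
This is the subalgebra generated by $K_x$, $\theta_x$ and $t_x^{-1}P(\theta_x)$.
It does not depend on the local parameter, since a change of parameter alters $P(\theta_x)$ by an element of $t_xK_x[\theta_x]$.
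For $P(z)=z$ it is the ring of operators regular at $x$.

\begin{definition}
For $\lambda\in\hh$ define numbers $a_{x,j}$, for $x\in\{0,1,\infty\}$ and $1\leq j\leq p_x$, by
$$a_{0,1}=a_{1,1}=0,\qquad\lambda(\alpha_*)=1-a_{0,1}-a_{1,1}-a_{\infty,1},\qquad\lambda(\alpha_{x,j})=a_{x,j}-a_{x,j+1}.$$
At all other points put $p_x=1$ and $a_{x,1}=0$.
Let $P_x(z)=\prod_j(z-a_{x,j})$ and $A_\lambda=A_\lambda(\Delta)=\bigcap_{x\in\PP}R_x(P_x)$, filtered by order.
\end{definition}

The automorphisms $\partial\mapsto\partial+c_0/t+c_1/(t-1)$ translate the three sets of numbers $a_{x,j}$ by arbitrary constants with sum zero.
So the normalization $a_{0,1}=a_{1,1}=0$ is inessential, and the three arms may be permuted by M\"obius transformations.

Write $\xi$ for the symbol of $\partial$, and $\theta_x$ also for the symbol of $\theta_x$.
Let $S=\bigoplus_{m\geq0}S_m\subset K[\xi]$, where $S_m$ consists of the elements of $K\xi^m$ which lie in $t_x^{-\lfloor m/p_x\rfloor}K_x\theta_x^m$ for every $x$.

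\begin{lemma}\label{gr}
(a) We have $\gr A_\lambda=S$ and $\dim S_m=\chi m+O(1)$.
In types $D$ and $E$, $A_\lambda$ is a deformation of type $\Delta$.

(b) The skew field $\Frac A_\lambda$ contains $K[\partial]$.
\end{lemma}

\begin{proof}
The rings $R_x(P_x)$ are the stalks of a sheaf $\RR$ on $\PP$, filtered by order.
The quotient $\RR_m/\RR_{m-1}$ is a line bundle with space of sections $S_m$.
Its degree is
$$\lfloor m/p_0\rfloor+\lfloor m/p_1\rfloor+\lfloor m/p_\infty\rfloor-m\ \geq\ (m+1)\chi-2\ >\ -2.$$
Hence $H^1(\RR_m)=0$ for all $m$, and the first statement follows.
In types $D$ and $E$, identify the even part of $\C[X,Y]$ with the Poisson algebra of functions on $T^*\PP$.
The quotient of $\PP$ by $\Gamma/\{\pm1\}$ is a projective line with three branch points, of orders $p_x$.
If $t_x=s^{p_x}$, then $t_x^{-k}\theta_x^m$ is regular at $s=0$ exactly when $kp_x\leq m$.
Thus $S=\C[X,Y]^\Gamma$.

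For (b), an operator $M$ of order $k$ is a section of $\OO_{\PP}(D)\RR_k$ for some effective divisor $D$.
For $L\in A_\lambda$ of order at most $m$, the requirement $ML\in A_\lambda$ amounts to at most $(m+k+1)\deg D$ linear conditions.
By (a) it has a non-zero solution for large $m$.
\end{proof}

\begin{lemma}\label{restrict}
(a) In type $A$ we have $A_\lambda\cong\OO_\lambda$, and this algebra embeds in $U_{\lambda(\alpha)}$ for every positive root $\alpha$.

(b) If $\Delta'$ is given by a connected subdiagram of $\Delta$, then $A_\lambda(\Delta)$ embeds in $A_{\lambda|\Delta'}(\Delta')$.
\end{lemma}

\begin{proof}
In type $A$ we may assume that $p_1=1$.
Then $A_\lambda$ is the subalgebra of $\C[t^{\pm1}][\theta_0]$ generated by $h=\theta_0$, $E_-=t^{-1}P_0(h)$ and $E_+=\pm tP_\infty(-h)$.
This is the algebra (F4) with $F(h)=\pm P_0(h)P_\infty(1-h)$, whose roots have the required differences.
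If $F=F'G$, then $h\mapsto h'$, $E_+\mapsto E'_+$, $E_-\mapsto E'_-G(h')$ embeds the algebra for $F$ in that for $F'$.
This proves (a), and (b) in type $A$.

If $\Delta'$ contains the central node, then (b) holds because $R_x(P)\subset R_x(P')$ whenever $P'$ divides $P$.
Otherwise $\Delta'$ lies in a subdiagram of type $A$ containing the central node, and we compose two embeddings.
\end{proof}

Now suppose that $\Delta$ and $\Delta'$ have type $D$ or $E$, and fix an injective graded Poisson homomorphism $\psi:S\to S'$.
Let $\EE_\psi$ be the affine variety of triples $(\lambda,\mu,\phi)$, where $\phi:\OO_\lambda(\Delta)\to A_\mu(\Delta')$ is a filtered homomorphism with $\gr\phi=\psi$.

\begin{lemma}\label{finite}
The morphism $\EE_\psi\to\hh$, $(\lambda,\mu,\phi)\mapsto\lambda$, is finite.
\end{lemma}

\begin{proof}
Introduce $\hbar$ into the definition of $A_\mu$: put $[\partial,t]=\hbar$, replace $P(z-j)$ by $P(z-j\hbar)$, and replace $1$ by $\hbar$ in the formula for $\mu(\alpha_*)$.
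The proof of Lemma \ref{gr} shows that the resulting family has the properties in (F2), with $\partial,\hbar,\mu$ in degree one.
Consider the quadruples $(\hbar,\lambda,\mu,\phi)$, where $\phi$ is a filtered homomorphism between the fibres of the two families, $\gr\phi=\psi$, and $\phi$ preserves the bracket $\hbar^{-1}[\ ,\ ]$.
Expand the images of three homogeneous generators in a homogeneous basis.
The unknown coefficients have positive weights, and they satisfy homogeneous polynomial equations.
By the graded Nakayama lemma, it is enough to show that $\hbar=0$, $\lambda=0$ forces $\mu=0$, $\phi=\psi$.

In that case $\phi$ is a Poisson embedding of $S$ in a subalgebra $B\subset K[\xi]$.
Let $a_{x,j}$ be the numbers defining $B$.
For every $x$ and $j$ we have $B\subset K_x[\zeta]$, where $\theta_x=a_{x,j}+t_x\zeta$.
On $\Spec S$, the form $\xi\,dt$ is the contraction of the symplectic form with the Euler field, so it is regular on the minimal resolution.
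A dominant morphism from a smooth surface to $\Spec S$ lifts to the resolution outside finitely many points.
Hence the pull-back $\vartheta$ of this form along $\phi$ is regular on each $\Spec K_x[\zeta]$.

Since $\phi$ is Poisson, $\vartheta-\xi\,dt$ is closed.
Therefore
$$\vartheta=(\xi+\eta)\,dt+dg,\qquad\eta\in K,\quad g\in\xi K[\xi].$$
The corresponding vector field is $(\xi+\eta)\partial_\xi\pm\{g,\cdot\}$, and it multiplies $\phi(a)$ by $m$ for $a\in S_m$.
If $g\neq0$, then comparing the highest powers of $\xi$ shows that the top term of $g$ Poisson commutes with $\psi(S)$.
This is impossible, as $\psi(S)$ has transcendence degree two.
So $g=0$.

Now $\xi\,dt=(a_{x,j}/t_x+\zeta)\,dt_x$.
Thus $\eta\,dt$ has at most a simple pole at $x$, with residue $-a_{x,j}$ for {\it every} $j$.
Since $a_{x,1}=0$ for $x\neq\infty$, we get $\eta=0$, and then all $a_{x,j}=0$.
Hence $\mu=0$.
Finally $\xi\partial_\xi\phi(a)=m\phi(a)$ for $a\in S_m$, so $\phi=\psi$.
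\end{proof}

\section{Generic Parameters}

Let $\lambda$ be generic, and let $\phi$ be a homomorphism from $\OO_\lambda$ to one of the algebras (F4).
The family $\OO_\lambda$ is finitely presented and defined over $\mathbb Q$.
So there is a finitely generated $\Qb$-subalgebra $R\subset\C$ over which both algebras and $\phi$ are defined.
We enlarge $R$ so that every $\lambda(\alpha)$ is invertible and $1\in\Pi^\lambda e_0\Pi^\lambda$ holds over $R$.
Then $\phi$ is one member of a family of homomorphisms over the irreducible complex variety $Z=\Spec(R\otimes_{\Qb}\C)$, and the parameter map $Z\to\hh$ is dominant.

\begin{lemma}\label{rankone}
If $\lambda$ is generic and there is a homomorphism $\phi:\OO_\lambda(\Delta)\to U_c$, then $c=\lambda(\alpha)$ for some $\alpha\in\Delta$.
\end{lemma}

\begin{proof}
Suppose first that $c\in\Qb$.
The $\mathfrak{sl}_2$-invariant projection $\tau:U_c\to\C$ is a trace defined over $\Qb$, with $\tau(1)=1$.
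If $\varepsilon$ is an idempotent matrix over $U_c$ and $D$ is a derivation of $\C$, then $D\varepsilon=[[D\varepsilon,\varepsilon],\varepsilon]$.
So $D\tau(\varepsilon)=0$ for all $D$, which means that $\tau(\varepsilon)\in\Qb$.
By Morita equivalence, $\tau\circ\phi$ therefore extends to a trace $\tilde\tau$ on $\Pi^\lambda$ with all $\tilde\tau(e_i)\in\Qb$ and $\tilde\tau(e_0)=1$.
The defining relation gives $\sum\lambda_i\tilde\tau(e_i)=0$.
But the $\lambda_i$, including $\lambda_0$, are linearly independent over $\Qb$.
This contradiction shows that $c$ is transcendental.

Let $Y\subset\hh\times\C$ be the closure of the image of $Z$, and let $Y^\circ$ be a dense open subset of $Y$ contained in that image.
Then $Y$ is irreducible and dominates both factors.
If $(\nu,n)\in Y^\circ$ with $n$ a positive integer, then $\OO_\nu$ has a module of dimension $n$, because $U_n$ does.
By (F3), $\nu(\alpha)\in\{1,\dots,n\}$ for some root $\alpha$.
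In particular $Y\neq\hh\times\C$, so $Y$ is a hypersurface.

For all but finitely many $n$, the fibre of $Y^\circ$ over $n$ is non-empty and of codimension one in $\hh$.
It therefore contains a dense open subset of a hyperplane $\nu(\alpha)=k$, with $1\leq k\leq n$.
At a very general point of this hyperplane, the only finite-dimensional simple module has dimension $k$.
Thus $k$ divides $n$, and $k\in\{1,n\}$ if $n$ is prime.
Infinitely many primes give the same $\alpha$ and the same alternative.
So $Y$ is either $\{(\nu,s):\nu(\alpha)=1\}$ or $\{(\nu,s):\nu(\alpha)=s\}$, and only the second dominates $\hh$.
\end{proof}

\begin{corollary}\label{isometry}
If $\lambda$ is generic and there is a homomorphism $\OO_\lambda(\Delta)\to A_\mu(\Delta')$, then $\mu=\lambda\circ\iota$ for an isometric embedding $\iota:\Z\Delta'\to\Z\Delta$.
\end{corollary}

\begin{proof}
Let $\alpha'$ be the sum of the simple roots along a path in the diagram of $\Delta'$.
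By Lemmas \ref{restrict} and \ref{rankone}, $\mu(\alpha')\in\lambda(\Delta)$.
Since $\lambda$ is injective on $\Z\Delta$, we get $\mu=\lambda\circ\iota$ for a linear map $\iota$ which sends every such $\alpha'$ to a root.
The equation $(\iota\alpha',\iota\alpha')=2$ shows, by induction on the length of the path, that $\iota$ preserves the inner product of its two end nodes.
\end{proof}

\begin{corollary}\label{same}
For every $\lambda\in\hh$ we have $\OO_\lambda\cong A_\lambda$.
In types $D$ and $E$ there is such an isomorphism of filtered algebras.
\end{corollary}

\begin{proof}
By Lemma \ref{restrict} we may assume type $D$ or $E$.
Take $\Delta'=\Delta$ and $\psi={\rm id}$.
By (F1) and Lemma \ref{gr}, every $\mu$ occurs in $\EE_\psi$.
So some irreducible component of $\EE_\psi$ has dimension at least $\dim\hh$.
By Lemma \ref{finite}, every $\lambda$ occurs on this component, and its points with generic $\lambda$ are dense.
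By Cor.~\ref{isometry}, each of these points satisfies $\mu=\lambda\circ\sigma$ for some $\sigma$ in the finite group $\Aut\Delta$.
Hence a single $\sigma$ serves on the whole component.
Thus $\OO_{\lambda\circ\sigma}\cong\OO_\lambda\cong A_{\lambda\circ\sigma}$ for all $\lambda$.
\end{proof}

Cor.~\ref{isometry} still allows subsystems which are not parabolic, such as $A_7\subset E_7$ and $A_8\subset E_8$.
To exclude them, replace $Z$ by an affine locally closed subvariety which is \'etale over $\hh$.
For the next lemma we write $\lambda$ for the variable parameter on $Z$.

\begin{lemma}\label{brick}
Let $\alpha\in\Delta$, let $n$ be a positive integer, and let $H$ be a component of the hypersurface $\lambda(\alpha)=n$ in $Z$.
In an algebraic family of $n$-dimensional $\OO_\lambda$-modules over $H$, every member has endomorphism ring $\C$, and corresponds to a $\Pi^\lambda$-module of dimension vector $n\delta-\alpha$.
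\end{lemma}

\begin{proof}
The Morita equivalence is defined over $Z$, so we obtain a family $M=\bigoplus M_i$ of $\Pi^\lambda$-modules, with each $M_i$ a vector bundle on $H$.
By (F3) at a very general point, its dimension vector is $n\delta-\alpha$.

We first show that every fibre $M_z$ is indecomposable.
Let $\varepsilon\in\End M_z$ be an idempotent, whose image has dimension vector $d$.
The tangent vectors to $H$ are the $\nu\in\hh$ with $\nu(\alpha)=0$, extended by $\nu(\delta)=0$.
Differentiate the relation $\sum[a,a^*]=\sum\lambda_ie_i$ along $\nu$, multiply by $\varepsilon$ and take the trace.
This gives $\nu(d)=0$, so $d$ lies in the span of $\delta$ and $\alpha$.
Taking the trace of the relation itself on the image of $\varepsilon$ gives $\lambda(d)=0$.
Hence $d$ is a multiple of the primitive vector $n\delta-\alpha$, and $\varepsilon$ is $0$ or $1$.

Suppose that $\Delta_\lambda$ has rank at most three at $z$.
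Then its components have type $A$, so $\alpha$ is a sum of distinct simple roots.
By (F3), $M_z$ has no repeated composition factor.
It therefore has no non-zero endomorphism of square zero, and as it is indecomposable, $\End M_z=\C$.
This applies at a very general point of any subvariety of codimension at most two in $H$.
So the closed set $W=\{z\in H:\End M_z\neq\C\}$ has codimension at least three.

Let $\mathcal G=(\bigoplus\End M_i)/\C$, and let $\mathcal V=\bigoplus_{a:i\to j}\Hom(M_i,M_j)$, summed over the doubled quiver.
Consider the usual complex of vector bundles
$$0\longrightarrow\mathcal G\longrightarrow\mathcal V\longrightarrow\mathcal G^*\longrightarrow0.$$
The first map takes commutators with the arrows.
The second is the derivative of $\sum[a,a^*]$, and is the transpose of the first under the symplectic form on $\mathcal V$.
As $n\delta-\alpha$ is a real root, the rank of $\mathcal V$ is twice that of $\mathcal G$.
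Thus the complex is exact outside $W$, and its last cokernel has support $W$.
If $W$ is non-empty, localize at one of its generic points.
The local ring is regular of dimension at least three, and the homology has finite length.
By the acyclicity lemma \cite{ps}, the complex is then a free resolution of length two of a non-zero module of finite length.
This contradicts the Auslander--Buchsbaum formula.
\end{proof}

\begin{lemma}\label{parabolic}
If $\Delta'=A_m$ in Cor.~\ref{isometry}, then $\iota(\Delta')$ is parabolic.
\end{lemma}

\begin{proof}
Identify $\Delta'$ with its image, with simple roots $\alpha_1,\dots,\alpha_m$.
Let $\Delta^\sharp$ be the set of roots of $\Delta$ in their linear span.
We must show that $\Delta^\sharp=\Delta'$, which is clear for $m=1$.
By Lemma \ref{restrict} and induction, the subsystem $\Delta''$ generated by $\alpha_1,\dots,\alpha_{m-1}$ is parabolic.

Consider positive integers $n_1,\dots,n_m$, divisible by the index of $\Z\Delta'$ in $\Z\Delta^\sharp$, with $n_m>C(n_1+\dots+n_{m-1})$ for a large constant $C$.
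Such tuples are Zariski dense in $\C^m$.
So we can choose one, and a point $z\in Z$ with parameter $\nu$, such that $\nu(\alpha_j)=n_j$ and $\Delta_\nu=\Delta^\sharp$.
Every $\alpha\in\Delta^\sharp\setminus\Delta''$ has a non-zero coefficient of $\alpha_m$, and hence $|\nu(\alpha)|>n_1+\dots+n_{m-1}$.
It follows that $\alpha_1,\dots,\alpha_{m-1}$ are simple roots of $\Delta_\nu$.
Let $L_1,\dots,L_{m-1}$ be the corresponding simple $\OO_\nu$-modules.
There is just one other finite-dimensional simple module, say $L$.

Let $j\leq k$ and $n=n_j+\dots+n_k$.
On the hyperplane $b_k-b_{j-1}=n$, the algebra (F4) has a family of modules $N^+_{jk}$ with basis $v_0,\dots,v_{n-1}$, where $v_{-1}=v_n=0$ and
$$hv_l=(b_{j-1}+l)v_l,\qquad E_+v_l=v_{l+1},\qquad E_-v_l=F(b_{j-1}+l)v_{l-1}.$$
A second family $N^-_{jk}$ has the same action of $h$, with $E_-v_l=v_{l-1}$ and $E_+v_l=F(b_{j-1}+l+1)v_{l+1}$.
Specialize at $z$ and put $N_j=N^+_{jj}\cong N^-_{jj}$.
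For $j<m$, the module $N^+_{jm}$ has $N_j$ as a quotient and $N_m$ as a submodule, and for $N^-_{jm}$ the roles are reversed.

Now restrict all these modules to $\OO_\nu$.
By Lemma \ref{brick} they have only scalar endomorphisms, and $N_j=L_j$ for $j<m$.
If $L_j$ were a submodule of $N_m$, then
$$N^+_{jm}\twoheadrightarrow L_j\hookrightarrow N_m\hookrightarrow N^+_{jm}$$
would be a non-scalar endomorphism.
Similarly, using $N^-_{jm}$, no $L_j$ is a quotient of $N_m$.
So $L$ is both a submodule and a quotient of $N_m$, and $\End N_m=\C$ forces $N_m=L$.
By Lemma \ref{brick} again, the remaining simple root of $\Delta^\sharp$ is $\alpha_m$.
\end{proof}

\section{The Embedding Problem}

Let $B$ be a deformation of type $D$ or $E$, with group $\Gamma'$.
Its degree function extends to $\Frac B$.
Each non-zero $f\in\Frac B$ has a leading term $\bar f$, which is a $\Gamma'$-invariant homogeneous rational function of $X$ and $Y$.
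We have $\deg[f,g]\leq\deg f+\deg g-1$.
Equality holds exactly when $\{\bar f,\bar g\}\neq0$, and this bracket is then the leading term of $[f,g]$.

A non-zero homogeneous function of non-zero degree does not Poisson commute with any non-constant function of $X/Y$.
Consequently, if $\deg f\neq0$ and $\{\bar f,\bar g\}=0$, then $\bar g^{\deg f}/\bar f^{\deg g}$ is constant, and $\bar g$ is determined up to a scalar by its degree.

\begin{lemma}\label{noF}
Let $f\in\C[X,Y]$ be homogeneous and non-constant.
There is no $\Gamma'$-invariant homogeneous rational function $F$ with $\{F,f\}\in\C^\times f$.
\end{lemma}

\begin{proof}
Use ordinary degrees in $X,Y$, so that $F$ has degree $2$ and $f$ has degree $m>0$.
Suppose that $F$ has a pole of order $k>0$ along a line, say $X=0$, on which $f$ vanishes to order $j\geq0$.
The Jacobian of $X^{-k}Y^{k+2}$ and $X^jY^{m-j}$ has coefficient $-(km+2j)\neq0$.
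So $\{F,f\}$ has order $j-k-1\neq j$ along the line, which is impossible.
Hence $F$ is a non-zero quadratic form.
But a finite subgroup of $\SL_2(\C)$ fixing such a form is cyclic, and $\Gamma'$ is not.
\end{proof}

\begin{lemma}\label{order}
Let $A=A_\lambda(\Delta)$, with $\Delta$ and $\lambda$ arbitrary.
Any embedding $A\to B$ sends operators of order $m$ to elements of degree $m$.
\end{lemma}

\begin{proof}
By Lemma \ref{gr}(b) we may regard $K[\partial]$ as a subring of $\Frac B$.
We claim that $\deg t_x\geq0$ for all $x\in\PP$.
Suppose instead that $\tau=t_x$ has negative degree, and put $\theta=\theta_x$, $p=p_x$.
Then a non-zero $g\in K$ has degree ${\rm ord}_x(g)\deg\tau$.
From $[\theta,\tau]=\tau$ we get $\deg\theta\geq1$.

For $m=p_0p_1p_\infty$ the line bundle $\RR_m/\RR_{m-1}$ has positive degree.
So there is an element $a=\sum_{i\leq m}g_i\theta^i$ of $A$ in which $g_m$ has a pole of order exactly $m/p$ at $x$.
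No $g_i$ has a pole of higher order.
Hence $\bar a$ is a scalar multiple of $\bar\tau^{-m/p}\bar\theta^m$.
It has positive degree, and it is a polynomial since $a\in B$.

If $\{\bar\theta,\bar\tau\}\neq0$, then $\{\bar\theta,\bar\tau\}=\bar\tau$.
So $\{\bar\theta,\bar a\}=-(m/p)\bar a$, contrary to Lemma \ref{noF}.

Thus $\{\bar\theta,\bar\tau\}=0$, and $\bar a^{\deg\tau}/\bar\tau^{\deg a}$ is constant.
There is some $b\in A$ with $\{\bar\tau,\bar b\}\neq0$.
For otherwise the elements of $A$ of degree at most $k$ would span a space of dimension at most $k+1$, whereas the monomials in two operators with algebraically independent symbols give quadratic growth.
Now $\ad\tau$ is locally nilpotent on $K[\partial]$, so some power of $\{\bar\tau,\cdot\}$ kills $\bar b$.
We obtain an invariant homogeneous function $G$ such that $G_1=\{\bar\tau,G\}$ is non-zero and commutes with $\bar\tau$.
Then $F=\bar\tau G/G_1$ satisfies $\{\bar\tau,F\}=\bar\tau$.
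So $\{F,\bar a\}\in\C^\times\bar a$, again contrary to Lemma \ref{noF}.
This proves the claim.

The claim for $x=\infty$ gives $\deg t\leq0$, so $\deg(t-x)=0$ for all $x\in\C$.
Therefore $\bar t$ is a non-constant function of $X/Y$, and all non-zero elements of $K$ have degree zero.
From $[\partial,t]=1$ we get $\deg\partial\geq1$, hence $\{\bar\partial,\bar t\}\neq0$, and hence $\deg\partial=1$.
The lemma follows.
\end{proof}

\begin{lemma}\label{belyi}
Let $\Delta,\Delta'$ have type $D$ or $E$, and let $\psi:S\to S'$ be an injective graded Poisson homomorphism.

(a) There is a rational function $\beta$ with $\psi(t)=\beta$ and $\psi(\xi)=\xi/(d\beta/dt)$.
Its ramification indices $m_x$ satisfy $m_xp'_x\leq p_{\beta(x)}$ for all $x$.
In particular $\beta$ is a Belyi map, that is, it is unramified over the complement of $\{0,1,\infty\}$.

(b) We have $\deg\beta\leq|\Gamma|/|\Gamma'|$, and there are finitely many possibilities for $\psi$.

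(c) The diagram of $\Delta'$ is a subdiagram of that of $\Delta$.
If $p_0=p_1=2$, then $\beta$ sends one of $0,1,\infty$ to $\infty$.
\end{lemma}

\begin{proof}
Extend $\psi$ to the ring $K[\xi^{\pm1}]$ of homogeneous fractions.
The formula for $\psi(\xi)$ follows from $\{\xi,t\}=1$.
Let $y=\beta(x)$ and $m=p_0p_1p_\infty$.
Some element of $S_m$ is a unit at $y$ times $t_y^{-m/p_y}\theta_y^m$.
Its image is a unit at $x$ times $t_x^{-m_xm/p_y}\theta_x^m$, which gives (a).

Let $d=\deg\beta$.
By Riemann--Hurwitz, $\beta^{-1}\{0,1,\infty\}$ has $d+2$ points, and by (a) these include $0,1,\infty$.
Summing $m_x/p_{\beta(x)}\leq1/p'_x$ over them gives $d(\chi+1)\leq d+\chi'$, which is the bound in (b).
There are finitely many covers of $\PP$ of bounded degree branched over three given points.
For each of them, there are finitely many ways to choose the three points $0,1,\infty$ in the special fibres.
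This proves (b).

For (c), arrange that $2=p_0\leq p_1\leq p_\infty$, and likewise for $\Delta'$.
By (a) we have $p'_\infty\leq p_\infty$.
Since $p'_1\leq3$, only the case $p_1=2$ remains.
Then the points over $0$ and $1$ have $m_x\leq2$.
If $k$ of them are unramified, our count of points becomes $k/2+|\beta^{-1}(\infty)|=2$.
Each of the three points with $p'_x>1$ is one of these $k$ points or lies over $\infty$.
This forces $k=2$, with the third point over $\infty$.
In particular $p'_0=p'_1=2$.
\end{proof}

\begin{theorem}\label{rigid}
Let $A$ and $B$ be deformations of types $\Delta$ and $\Delta'$, with arbitrary parameters.

(a) A homomorphism $A\to B$ is injective or has image $\C$.

(b) Suppose that $\Delta'$ has type $D$ or $E$, and let $\phi:A\to B$ be an embedding.
Then the diagram of $\Delta'$ is a subdiagram of that of $\Delta$, and $\deg\phi(a)=\deg a$ for all $a\neq0$.
The map $\gr\phi$ is pull-back along a Belyi map, and $[\Frac B:\Frac\phi(A)]\leq|\Gamma|/|\Gamma'|$.
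If $\Delta=\Delta'$, then $\phi$ is an isomorphism.

(c) For fixed $A$ there are only finitely many triples $(\Delta',\mu,\phi)$ with $\Delta'$ of type $D$ or $E$ and $\phi:A\to\OO_\mu(\Delta')$ an embedding.
\end{theorem}

\begin{proof}
The associated graded of a non-zero ideal of $A$ is a non-zero Poisson ideal of $\C[X,Y]^\Gamma$, so it has finite codimension.
Since $B$ is a domain, (a) follows.

For (b), identify $A$ with some $A_\lambda$ by Cor.~\ref{same}.
In type $A$, with $p_1=1$, this algebra contains the operator $\theta_0$ of order one, while $B$ has no element of degree one.
So by Lemma \ref{order}, $\Delta$ has type $D$ or $E$ and $\phi$ preserves degrees.
Lemma \ref{belyi} now applies to $\gr\phi$.
If $k$ elements of $\Frac B$ are linearly independent over $\Frac\phi(A)$, we may clear denominators and take them in $B$.
Comparing dimensions of filtered pieces then gives $k\chi\leq\chi'$.
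If $\Delta=\Delta'$, the filtered pieces of $A$ and $B$ have equal dimensions, so $\phi$ is onto.

For (c), there are finitely many possibilities for $\Delta'$ and $\gr\phi$ by Lemma \ref{belyi}.
Now apply Lemma \ref{finite} and Cor.~\ref{same}.
\end{proof}

\begin{theorem}\label{generic}
Let $\Delta$ and $\Delta'$ be any irreducible root systems of type $A$, $D$ or $E$.

(a) If $\iota$ is an isomorphism of $\Delta'$ onto a parabolic subsystem of $\Delta$, then $\OO_\lambda(\Delta)$ embeds in $\OO_{\lambda\circ\iota}(\Delta')$ for every $\lambda$.

(b) If $\lambda$ is generic and $\OO_\lambda(\Delta)$ embeds in $\OO_\mu(\Delta')$, then $\mu=\lambda\circ\iota$ for some such $\iota$.

(c) If $\Delta'$ has type $D$ or $E$, then (b) holds for all $\lambda$ outside a proper Zariski closed subset of $\hh$.
\end{theorem}

\begin{proof}
A parabolic subsystem is conjugate under the Weyl group to one given by a subdiagram.
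So (a) follows from (F1), Lemma \ref{restrict} and Cor.~\ref{same}.

In (b), Cors.~\ref{isometry} and \ref{same} give an isometric embedding $\iota$ with $\mu=\lambda\circ\iota$.
If $\Delta'$ has type $A$, we are done by Lemma \ref{parabolic}.
Otherwise let $\Delta^\sharp$ be the set of roots in the span of $\iota(\Delta')$.
The discriminant of $\Z\Delta'$ is at most $4$, and equals that of $\Z\Delta^\sharp$ times the square of the index.
So $\Delta^\sharp\neq\iota(\Delta')$ is possible only for $\Delta'=D_8$ and $\Delta^\sharp=\Delta=E_8$.
This is excluded by Thm.~\ref{rigid}(b).

For (c), by Thm.~\ref{rigid} every embedding is a point of one of finitely many varieties $\EE_\psi$.
By Lemma \ref{finite}, each of their irreducible components has closed image in $\hh$.
Remove those images which are proper subsets.
On any other component, the points with generic $\lambda$ are dense.
By (b), one equation $\mu=\lambda\circ\iota$ then holds on the whole component.
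\end{proof}

\begin{rk}
Some hypothesis on $\lambda$ is needed in (b).
The subalgebra of $U_c$ generated by $h/2$ and $E_\pm^2$ is a deformation of type $A_3$.
Up to sign, its parameter takes the values $1/2$, $c/2$ and $(c\pm1)/2$ on the roots, and for irrational $c$ none of these is $\pm c$.
The bound $|\Gamma|/|\Gamma'|$ in Thm.~\ref{rigid} is attained whenever $\Gamma'\subset\Gamma$, by the rings of invariants in the Weyl algebra.
\end{rk}

\section{Embeddings in type $D$}

Let $Q$ be monic of degree $N-1\geq3$.
The deformation $D(Q,\gamma)$ of type $D_N$ has generators $u,v,w$, of degrees $2,N-2,N-1$, and relations
$$[u,v]=2w,\qquad[u,w]=-2uv+2w+\gamma,\qquad[v,w]=v^2+P(u),$$
$$Q(u)+uv^2+w^2-2wv-\gamma v=0,$$
where $P$ is determined by $Q$.
The monomials $u^lw^\epsilon v^j$ with $\epsilon\in\{0,1\}$ form a basis \cite{levy}.

Consider the ring $\C(z)[T^{\pm1}]$ with $Tz=(z+1)T$, acting on $\C(z)$.
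The {\it shifts} of $\sum a_kT^k$ are the $k$ with $a_k\neq0$.
For a non-zero polynomial $g$ put
$$M_g=\frac{g(\frac12+z)}{z(2z+1)}\,T+\frac{g(\frac12-z)}{z(2z-1)}\,T^{-1}+\frac{4g(0)}{1-4z^2}.$$
This operator is invariant under $z\mapsto-z$, $T\mapsto T^{-1}$.
It preserves $\C[z^2]$, since the residues at $0$ and $\pm\frac12$ cancel.
Let $q(y)=g(y)g(-y)$ and $i=\sqrt{-1}$.
Then the elements $u=\frac14-z^2$, $v=iM_g$, $w=[u,v]/2$ satisfy the relations above, with $\gamma=2ig(0)$ and
\begin{equation}\label{Qq}
Q(\tfrac14-z^2)=\frac{4q(0)}{4z^2-1}-\frac{q(z+\frac12)}{z(2z+1)}-\frac{q(z-\frac12)}{z(2z-1)},
\end{equation}
and for $\deg g\geq4$ they generate a copy of $D(Q,\gamma)$.
This is the result of \cite[\S\S4--5]{bod}, where the polynomial called $q(x)$ is our $ig(x+\frac12)$.

The linear map $q\mapsto Q$ given by (\ref{Qq}) kills constants and sends $y^{2j}$, for $j\geq1$, to a polynomial of degree $j-1$.
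So each pair $(Q,\gamma)$ determines a unique even polynomial $q=q_{Q,\gamma}$, of degree $2N$, satisfying (\ref{Qq}) and $4q(0)=-\gamma^2$.
It can always be written as $g(y)g(-y)$ with $2ig(0)=\gamma$.

Fix the target $B=D(Q',\gamma')$, of type $D_{N'}$, and realize it in this way by a polynomial $g$ of degree $N'$.

\begin{definition}
For positive integers $k$ and $e$ put
$$G_k(y)=\prod_{l=0}^{k-1}g\Big(y+l-\frac{k-1}2\Big),\qquad
f_e(y)=G_e(ey)\Big/\prod_{\substack{0<k<e\\ G_{e-k}(0)=0}}\Big(e^2y^2-\frac{k^2}4\Big).$$
For a polynomial $f$, let $M_{f,e}$ be the operator obtained from $M_f$ by replacing $z$ with $z/e$ and $T$ with $T^e$.
\end{definition}

The factors of $G_{e-k}(0)$ occur among those of $G_e(\pm k/2)$.
So $f_e$ is a polynomial, and its degree is at least $e(N'-2)+2$.
Our main task is to decide when $M_{f,e}$ lies in $B$.

\begin{lemma}\label{poles}
Suppose that $\sum a_lT^l$ preserves $\C[z^2]$, and let $k\in\Z$, $z_0\in\C$.
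If $l=-2z_0-k$ is a shift different from $k$, then $a_k$ and $a_l$ have at most simple poles at $z_0$, with opposite residues.
Otherwise $a_k$ is regular at $z_0$.
\end{lemma}

\begin{proof}
The function $\sum_ja_j(z)F((z+j)^2)$ is regular at $z_0$ for every polynomial $F$ whose coefficients are functions of $z$ regular at $z_0$.
We have $(z_0+j)^2=(z_0+k)^2$ only for $j=k$ and $j=l$.
By the Chinese remainder theorem, we can choose $F$ to kill all the other terms and to agree with any given polynomial at the remaining arguments.
The choice $1$ shows that $a_k+a_l$ is regular in the first case, and that $a_k$ is regular in the second.
In the first case, the choice $s\mapsto s-(z+l)^2$ shows that $(z-z_0)a_k$ is regular.
\end{proof}

Write $M=M_g$.
For $k\geq1$, the coefficient of $T^k$ in $M^k$ is
\begin{equation}\label{ck}
c_k(z)=c_1(z)c_1(z+1)\cdots c_1(z+k-1)=\frac{G_k(z+k/2)}{2^k\prod_{j=0}^{2k-1}(z+j/2)}.
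\end{equation}
Write the coefficient of $T^k$ in $M^j$ as $\rho_{jk}c_k$.

\begin{lemma}\label{rho}
Let $0<k<e$ and $z_0=-(k\pm e)/2$.
For $j<e$ the function $\rho_{jk}$ is regular at $z_0$.
The function $\rho_{ek}$ has a pole at $z_0$ if and only if $G_{e-k}(0)\neq0$.
\end{lemma}

\begin{proof}
Each term of $M^j$ with shift $k$ corresponds to a walk from $0$ to $k$, and so contains all the factors $c_1(z),\dots,c_1(z+k-1)$.
Hence $\rho_{jk}$ is a polynomial over $\C(z)$ in the coefficients of $g$.
We may therefore compute its principal part at $z_0$ assuming that $g$ has no zeros in $\frac12\Z$.
Then $c_k$ is regular and non-zero at $z_0$.

We have $-2z_0-k=\pm e$, so Lemma \ref{poles} gives the statement for $j<e$.
For $j=e$ it shows that $\rho_{ek}$ has at most a simple pole, with residue opposite to that of $c_e(\pm z)/c_k(z)$.
Now
$$c_e(z)=c_k(z)c_{e-k}(z+k),\qquad c_e(-z)=c_{e-k}(-z)c_k(e-k-z),$$
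and $e-k-z_0=z_0$ for the lower sign.
In both cases the residue is, up to sign, that of $c_{e-k}$ at $-(e-k)/2$.
By (\ref{ck}) this is $G_{e-k}(0)$ times a non-zero constant independent of $g$.
\end{proof}

\begin{lemma}\label{member}
The operator $M_{f,e}$ lies in $B$ if and only if $f_e$ divides $f$.
\end{lemma}

\begin{proof}
Let $\C[s_1,s_2]$ act on $B$, with $s_1$ and $s_2$ acting as left and right multiplication by $z^2$.
A polynomial $H$ then multiplies the coefficient of $T^k$ by $H(z^2,(z+k)^2)$.
For $k\geq1$, the map $z\mapsto(z^2,(z+k)^2)$ identifies the affine line with the parabola
$$C_k:\quad(s_2-s_1-k^2)^2-4k^2s_1=0.$$
For $0<k<e$, this equation restricts on $C_e$ to $(e^2-k^2)(2z+e+k)(2z+e-k)$.
So $C_k$ meets $C_e$ transversally in two points, and these are different for different $k$.
On $C_k$ they are the points $z_0$ of Lemma \ref{rho}.
Call them {\it bad} if $G_{e-k}(0)\neq0$.

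For $j\geq1$, the basis elements $u^lv^j$ and $u^lwv^{j-1}$ of $B$ have largest shift $j$.
Their coefficients of $T^j$ are $c_j$ times polynomials of degrees $2l$ and $2l+1$.
It follows that the elements of $B$ with all shifts at most $e$ are exactly the sums $\sum_{j=0}^eH_j\cdot M^j$.
The coefficient of $T^e$ in such a sum is $hc_e$, where $h=H_e|_{C_e}$.
Let $J\subset\C[z]$ be the ideal of those $h$ which arise from sums with shifts in $\{0,\pm e\}$.
We claim that $J$ is the ideal of the bad points.

If the coefficient of $T^k$ vanishes, then $\sum_jH_j\rho_{jk}=0$ on $C_k$.
By Lemma \ref{rho}, $H_e$ vanishes at the bad points on $C_k$.
This gives one inclusion, and we check the other locally at each point $\pi$ of $C_e$.
Applying the product of the equations of $C_1,\dots,C_{e-1}$ to $M^e$ gives an element of $J$ whose zeros are the intersection points, all simple.
So we need only consider $\pi\in C_k\cap C_e$ which is not bad.
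Let $H$ be the product of the equations of the $C_l$ with $0<l<e$ and $l\neq k$.
By Lemma \ref{rho} we can write $\rho_{ek}=H'/H''$ on $C_k$, with $H''(\pi)\neq0$.
Then $HH''\cdot M^e-HH'\cdot M^k$ has shifts in $\{0,\pm e\}$, and gives an element of $J$ which does not vanish at $\pi$.
This proves the claim.

Write the coefficient of $T^e$ in $M_{f,e}$ as $hc_e$, with $h\in\C(z)$.
If $M_{f,e}\in B$ then $h\in J$.
Conversely, if $h\in J$, then by symmetry $M_{f,e}$ differs from an element of $B$ by a function of $z$.
That function preserves $\C[z^2]$, so it lies in $\C[z^2]\subset B$.
Finally put $y=z/e+\frac12$.
By (\ref{ck}), up to a non-zero constant,
$$f(y)=h(z)\,G_e(ey)\Big/\prod_{0<k<e}\Big(e^2y^2-\frac{k^2}4\Big).$$
The points of $C_k\cap C_e$ are $ey=\pm k/2$.
So $h\in J$ if and only if $f_e$ divides $f$.
\end{proof}

In type $D_4$ we also need Levy's isomorphism $\Psi$ \cite{levy}.
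It maps $D(Q',\gamma')$ to another algebra of the same form, whose parameters are given explicitly there.
It satisfies $\Psi^3={\rm id}$, and acts on leading terms by $u\mapsto(iv-u)/2$, $v\mapsto(3iu-v)/2$.
Thus it permutes cyclically the lines spanned by $\bar u$ and $\bar u\pm i\bar v$.

\begin{theorem}\label{typeD}
Let $Q,Q'$ be monic of degrees $N-1,N'-1\geq3$ and let $\gamma,\gamma'\in\C$.
Let $e\geq1$, and let $f$ be a polynomial divisible by $f_e$ such that
$$f(y)f(-y)=q_{Q,\gamma}(y),\qquad 2if(0)=\gamma.$$

(a) There is an embedding $\phi_{e,f}:D(Q,\gamma)\to D(Q',\gamma')$ with $u\mapsto\frac14-z^2/e^2$ and $v\mapsto iM_{f,e}$.
Different pairs $(e,f)$ give different embeddings.

(b) If $N'\geq5$, then every embedding $D(Q,\gamma)\to D(Q',\gamma')$ is of this form.

(c) If $N'=4$ and $\phi$ is any embedding, then exactly one of $\phi$, $\Psi\circ\phi$, $\Psi^2\circ\phi$ is of this form, relative to its own target.
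\end{theorem}

\begin{proof}
The elements $z/e$ and $T^e$ satisfy the same relation as $z$ and $T$.
So the two operators in (a) generate a copy of $D(Q,\gamma)$, and they lie in $B$ by Lemma \ref{member}.
They clearly determine $e$ and $f$.

Now let $\phi$ be any embedding.
By Thm.~\ref{rigid}, $\phi(u)$ has degree two.
If $N'\geq5$, this means that $\phi(u)\in\C u'+\C$.

Suppose that $N'=4$.
The plane $S'_2$ contains the three elements
$$u_0=t^2(t-1)\xi^2,\qquad u_1=t(t-1)^2\xi^2,\qquad u_\infty=t(t-1)\xi^2,$$
and $S'_2\cap K_x\theta_x^2=\C u_x$.
Their product is the square of a generator of the line $S'_3$.
By the relation $\bar w'^2=-\bar u'(\bar u'^2+\bar v'^2)$, they are $\bar u'$ and $\bar u'\pm i\bar v'$, up to order and scalars.
We claim that $\gr\phi$ sends $\bar u$ to a multiple of one of them.
For $N=4$ this follows from the same relation, as $\gr\phi$ is an isomorphism.
For $N>4$ take $p_0=p_1=2$, so that $\bar u\in K_\infty\theta_\infty^2$.
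By Lemma \ref{belyi}(c), its image lies in $K_x\theta_x^2$ for some $x\in\{0,1,\infty\}$, as claimed.
So after composing with a unique power of $\Psi$, we again have $\phi(u)\in\C u'+\C$.

Write $\phi(u)=\kappa_0-\kappa z^2$ with $\kappa\neq0$, and $\phi(v)=\sum a_kT^k$.
The first two relations of $D(Q,\gamma)$ give $[u,[u,v]]-2[u,v]+4uv=2\gamma$.
Hence $a_0=\gamma/(2\phi(u))$, and every shift $k\neq0$ of $\phi(v)$ satisfies
$$\kappa^2k^2(2z+k)^2-2\kappa k(2z+k)+4\kappa_0-4\kappa z^2=0.$$
This says that $\kappa=1/k^2$ and $\kappa_0=\frac14$.
Some non-zero shift occurs, since $\phi(u)$ and $\phi(v)$ do not commute.
So $\phi(u)=\frac14-z^2/e^2$ for some $e\geq1$, and the shifts of $\phi(v)$ lie in $\{0,\pm e\}$.

By Lemma \ref{poles}, $a_e$ has at most simple poles, at $0$ and $-e/2$.
So it is the coefficient of $T^e$ in $iM_{f,e}$ for some polynomial $f$.
The residue condition at $-e/2$ reads $\gamma=2if(0)$, and $a_{-e}(z)=a_e(-z)$ by symmetry.
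Thus $\phi(v)=iM_{f,e}$, and $f_e$ divides $f$ by Lemma \ref{member}.
The last relation of $D(Q,\gamma)$ shows that $f(y)f(-y)$ satisfies (\ref{Qq}).
It therefore equals $q_{Q,\gamma}$.
\end{proof}

\begin{corollary}\label{criterion}
If $N'\geq5$, then $D(Q,\gamma)$ embeds in $D(Q',\gamma')$ if and only if $f_e(y)f_e(-y)$ divides $q_{Q,\gamma}(y)$ for some integer $e$ with $1\leq e\leq(N-2)/(N'-2)$.
If $N'=4$, then it embeds if and only if this condition holds for $D(Q',\gamma')$ or for its image under $\Psi$ or $\Psi^2$.
\end{corollary}

\begin{proof}
Necessity follows from Thm.~\ref{typeD} and $\deg f_e\geq e(N'-2)+2$.
Conversely, the quotient is an even polynomial, so it has the form $r(y)r(-y)$.
Take $f=\pm rf_e$, with the sign chosen so that $2if(0)=\gamma$.
\end{proof}

\begin{rk}
If $N=N'$, then $e=1$ and $f=\pm g$, and Thm.~\ref{typeD} returns the isomorphisms of \cite{levy}.
In contrast, every $e$ occurs for every target: a suitable scalar multiple $f$ of $G_e(ey)$ gives a subalgebra of $D(Q',\gamma')$ which is a deformation of type $D_{eN'}$.
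\end{rk}

\end{document}
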